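\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nm}[1]{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of local well-posedness for 2D compressible ideal MHD
in curvilinear polygons}
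\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Wang proved that the two-dimensional compressible ideal
magnetohydrodynamic (MHD) equations are locally well-posed in anisotropic Sobolev
spaces $H^m_*$ when the domain has a perfectly conducting wall with sufficiently
acute corners. A shorter proof is given here. One scalar unknown is added, so that
the velocity and the magnetic field play the same role. Normal derivatives are then
estimated from a Neumann problem for the pressure, and the linearized problem is
solved by the Lax--Milgram lemma. The compatibility conditions are handled by a
source term supported in a thin initial layer. The only result on corner domains
that is quoted is the classical shift theorem for the Laplacian. The argument works
for all $m\ge7$ and all angles below $\pi/[\frac m2]$, with no exceptional values.
\end{abstract}

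\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with corners, let $\Gamma$ be its
boundary with the corners removed, and let $\nu$ be the outward unit normal on
$\Gamma$. The velocity $u$, magnetic field $b$, pressure $p$ and entropy $s$ of a
compressible ideal plasma in $\Omega$ obey
\begin{equation}\label{MHD}
\begin{cases}
Q^{-1}(\partial_t+u\cdot\nabla)p+\dv u=0,\\
R(\partial_t+u\cdot\nabla)u+\nabla\big(p+\frac12|b|^2\big)-b\cdot\nabla b=0,\\
(\partial_t+u\cdot\nabla)b-b\cdot\nabla u+b\dv u=0,\\
(\partial_t+u\cdot\nabla)s=0,\\
\dv b=0.
\end{cases}
\end{equation}
The density $R=R(p,s)$ is smooth on an open set $\mathcal V\subset\R^+\times\R$,
where $R>0$ and $\partial_pR>0$, and $Q=R/\partial_pR$. We prescribe
\begin{equation}\label{ibc}
(u,b,p,s)|_{t=0}=(u_0,b_0,p_0,s_0),\qquad u\cdot\nu=b\cdot\nu=0\ \text{ on }\Gamma .
\end{equation}

The boundary is characteristic, and Ohno and Shirota \cite{OS} showed that the
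linearized problem loses regularity in the usual Sobolev spaces. In smooth domains,
local solutions were constructed by Yanagisawa and Matsumura \cite{YM} and by Secchi
\cite{Se} in the anisotropic spaces of Chen \cite{Ch}, where a normal derivative
counts as two tangential ones.

For domains with corners, the elliptic theory is classical \cite{Ko,Gr,Da}. Much
less is known for hyperbolic systems, whose study goes back to Osher \cite{Os}.
Godin \cite{Go} solved the compressible Euler equations in curvilinear polygons with
small angles. Secchi \cite{Se2} treated ideal MHD in a quarter space, and Guo
\cite{Gu} found the Sobolev orders preserved by incompressible Euler flows in a
wedge. The closest work is that of Guo and Wang \cite{GW}, who adapted the
anisotropic spaces to corners and solved \eqref{MHD}--\eqref{ibc} in them. The
purpose of this paper is to give a simpler proof of their theorem. We first describe
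the setting.

\begin{nota}\label{nota}
(1) $\Omega$ is a bounded, simply connected curvilinear polygon of class $C^\infty$,
with finitely many angles $\omega_n\in(0,\pi)$.

(2) We cover $\overline\Omega$ by finitely many charts with smooth coordinates
$(x_1^*,x_2^*)$, in each of which $\Omega$ is given by $x_j^*>0$ for $j\in J$. Here
$J=\emptyset$ in the interior, $J=\{1\}$ along a side, and $J=\{1,2\}$ at a corner.
We fix a subordinate partition of unity $\{\chi_\mu\}$.

(3) A vector field $v\in L^2(\Omega)$ is \emph{tangent} if $\dv v\in L^2(\Omega)$
and $\int_\Omega(v\cdot\nabla\varphi+\varphi\dv v)=0$ for all
$\varphi\in H^1(\Omega)$. For $v\in H^1(\Omega)$ this means $v\cdot\nu=0$ on
$\Gamma$. Equivalently, in each chart the coefficient of $\partial_{x_j^*}$ in
$v\cdot\nabla$ vanishes on $\{x_j^*=0\}$ for $j\in J$.
\end{nota}

\begin{defn}[Tangential vector fields]
Let $\T_i=w^i\cdot\nabla$, $1\le i\le d$, be the list of the operators
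$\chi_\mu x_j^*\partial_{x_j^*}$ ($j\in J$) and $\chi_\mu\partial_{x_j^*}$
($j\notin J$) from all the charts, and let $\T_0=\partial_t$. For a word
$\alpha=(\alpha_1,\dots,\alpha_k)$ in the letters $0,\dots,d$, put
$\T^\alpha=\T_{\alpha_1}\cdots\T_{\alpha_k}$ and $|\alpha|=k$.
\end{defn}

Dividing by $x_j^*$ in the charts, one sees that every Lipschitz tangent field $W$
can be written as
\begin{equation}\label{span}
W=\sum_{i=1}^dc_iw^i,\qquad \|c_i\|_{L^\infty}\le C\|W\|_{W^{1,\infty}},
\end{equation}
with $c_i\in C^\infty(\overline\Omega)$ if $W\in C^\infty(\overline\Omega)$.

\begin{defn}
$H^m_*(\Omega)$ is the space of functions $f$ such that $\T^\alpha f\in H^l(\Omega)$
for all $l\ge0$ and all words $\alpha$ in the letters $1,\dots,d$ with
$2l+|\alpha|\le m$.
\end{defn}

Given data in $H^m(\Omega)$, formal differentiation of the evolution equations in
\eqref{MHD} determines $u_j=\partial_t^ju|_{t=0}\in H^{m-j}(\Omega)$. The
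\emph{compatibility conditions up to order $m-1$} are
\begin{equation}\label{cc}
\dv b_0=0\ \text{ in }\Omega,\qquad
b_0\cdot\nu=0,\quad u_j\cdot\nu=0\ \text{ on }\Gamma\quad(0\le j\le m-1).
\end{equation}

\begin{theorem}\label{main}
Let $m\ge7$ be an integer, and suppose that $0<\omega_n<\pi/[\frac m2]$ at every
corner. Let $(u_0,b_0,p_0,s_0)\in H^m(\Omega)$, with
$(p_0,s_0)(\overline\Omega)\subset\mathcal V$, satisfy \eqref{cc}. Then for some
$T>0$ the problem \eqref{MHD}--\eqref{ibc} has a solution
\[
(u,b,p,s)\in\bigcap_{k=0}^mW^{k,\infty}\big(0,T;H_*^{m-k}(\Omega)\big).
\]
It is unique among Lipschitz solutions, and in particular in this class.
\end{theorem}

\begin{remark}[Comparison with \cite{GW}]
Theorem~\ref{main} contains \cite[Theorem~1.1]{GW}, which assumes in addition that
$m\ge8$ and that $\omega_n\ne\pi/k$ for $[\frac m2]<k\le m$. The space $H^m_*$ is
defined there with two smooth tangent fields which locally generate all the others.
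By \eqref{span}, the choice of generators does not matter.
\end{remark}

The proof in \cite{GW} has five parts: a priori estimates based on a div--curl
system, following Wang and Zhang \cite{WZ}; a duality argument in high order
tangential spaces, with a ``weak $=$ strong'' theorem; normal regularity by iterated
Helmholtz decompositions; the approximation of the data by data that are compatible
to higher order, following \cite{Go}; and a further approximation for non-smooth
coefficients. We replace these by the following four devices.

\emph{An extra unknown.} We add a term $\nabla\phi$ to the induction equation, and
replace $\dv b=0$ by $(\partial_t+u\cdot\nabla)\phi+\dv b=0$. This is the hyperbolic
divergence cleaning used in numerical MHD \cite{De,Der}. It makes $b\cdot\nu=0$ a
true boundary condition, so no constraint has to be preserved by the linearization.
It also expresses $\dv b$, like $\dv u$, through tangential derivatives.

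\emph{Lie derivatives and a Neumann problem.} Lie derivatives along tangent fields
intertwine exactly with gradient and divergence, a fact exploited by Lindblad
\cite{Li} for free boundary flows. With them, the tangential estimates involve no
dangerous commutator. For the normal estimates we recover the gradients of the total
pressure and of $\phi$ from Neumann problems, as Bourguignon and Brezis \cite{BB} and
Temam \cite{Te} did for the pressure of an incompressible fluid. What remains is a
transport system that needs no boundary condition.

\emph{Elliptic regularization.} The linear equations are solved by the method of
Kohn and Nirenberg \cite{KN}. Tangential smoothness of the regularized solutions
comes from the flows of the fields $w^i$, by the parameter trick of Angenent
\cite{An}. The solutions obtained are regular enough for the energy identity from
the start.

\emph{A thin initial layer.} Since Rauch and Massey \cite{RM}, it has been usual to
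approximate the data by smoother data that satisfy more compatibility conditions. At
a corner this is a delicate algebraic problem, and it is the origin of the excluded
angles in \cite{GW}. Instead, we smooth each initial time derivative separately at a
scale $\eps$, and put the error into a source term supported in $t\le\eps$. The top
derivatives of the source have size $1/\eps$, so they are bounded in $L^1$ in time,
which is all that the energy estimate needs. (A correction of the source, for a
different purpose, also appears in \cite[Section~4]{GW}.) All the iterates then have
infinitely many tangential derivatives, and the coefficients never have to be
smoothed.

Section~2 contains the a priori estimate, and Section~3 the existence theorem for the
linearized problem. The initial layer is constructed in Section~4, and
Theorem~\ref{main} is proved in Section~5. An elementary smoothing lemma is proved in
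the Appendix. The following notation is used throughout.
\begin{itemize}
\item $m\ge7$ is fixed, $\kappa=[\frac m2]\ge3$, and $\omega_n<\pi/\kappa$ for all $n$.
\item $(\cdot,\cdot)$ is the inner product of $L^2(\Omega)$, $\|\cdot\|_l$ is the
norm of $H^l(\Omega)$, and $\nabla^\perp=(-\partial_2,\partial_1)$.
\item $\chi\in C^\infty(\R)$ equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.
\item For a function of $(t,x)$ we set, at each time and with time derivatives
included,
\[
\|f\|_{l,r}=\sum_{|\alpha|\le r}\|\T^\alpha f\|_l,\qquad
\nm{f}_k=\sum_{2l+r\le k}\|f\|_{l,r}.
\]
When these quantities are only locally square integrable in time, statements about
them are meant for almost every $t$.
\end{itemize}

\section{A priori estimates for the linearized system}

\subsection{Preliminaries}

\subsubsection{Properties of the anisotropic norms}

Give each $\T_i$ the weight $1$ and each of $\partial_1,\partial_2$ the weight $2$.
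The weight of a product of these operators is the sum of the weights of its factors.
Since $[\T_i,\partial_j]$ is a combination of $\partial_1,\partial_2$ with smooth
coefficients, the factors can be reordered. Thus $\nm{Df}_j\le C\nm{f}_{j+k}$ for
every product $D$ of weight $k$. The embeddings $H^1\subset L^4$ and
$H^2\subset L^\infty$ give
\begin{equation}\label{prod0}
\|fg\|_{l,r}\le C\|f\|_{l,r}\|g\|_{\max(l,2),r}.
\end{equation}

\begin{lemma}\label{prod}
(1) If $j_1,j_2\ge k$ and $j_1+j_2\ge k+5$, then
$\nm{fg}_k\le C\nm{f}_{j_1}\nm{g}_{j_2}$.

(2) If $\Theta$ is smooth and $\nm{f}_m\le M$, then
$\nm{\Theta(f)}_m\le C(\Theta,M)$.
\end{lemma}

\begin{proof}
(1) We must bound $\|D_1f\,D_2g\|_0$, where $D_1,D_2$ have weights $k_1,k_2$ with
$k_1+k_2\le k$. The integers $j_1-k_1$ and $j_2-k_2$ are nonnegative, and their sum
is at least $5$. If one of them is at least $4$, the corresponding factor is bounded
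in $H^2\subset L^\infty$. Otherwise both are at least $2$, and both factors are
bounded in $H^1\subset L^4$.

(2) For $1\le k\le m$, part (1) bounds $\nm{\Theta'(f)\T_if}_{k-1}$ and, if $k\ge2$,
$\nm{\Theta'(f)\nabla f}_{k-2}$ by $CM\nm{\Theta'(f)}_{k-1}$. Hence
$\nm{\Theta(f)}_k\le C(\Theta,M)$ by induction on $k$, for all $\Theta$ at once.
\end{proof}

Let $\A$ be the set of functions on $\R\times\Omega$ such that
\[
\sup_{t\in\R}\|f(t)\|_{\kappa,r}<\infty\qquad\text{for every }r\ge0 .
\]
This is an algebra of bounded Lipschitz functions. It is stable under the $\T_i$ and
under composition with smooth functions. By a \emph{tangential derivative} we mean an
operator $Y=W_0\partial_t+W\cdot\nabla$ with $W_0,W\in\A$ and $W$ tangent at each
time. A norm of $Y$ means that norm of $(W_0,W)$. The bracket of two tangent fields is
tangent, so $[\T_i,Y]$ is again a tangential derivative.

\begin{lemma}\label{tang}
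Let $Y$ be a tangential derivative.
\begin{enumerate}
\item[(1)] For $0\le l\le\kappa$ and $r\ge0$, one has
$\|Yf\|_{l,r}\le C\|Y\|_{\kappa,r}\|f\|_{l,r+1}$.
\item[(2)] For $1\le k\le m$ and every product $D$ of weight $k$, one has
\[
\|[D,Y]f\|_0+\nm{Yf}_{k-1}\le C\nm{Y}_m\nm{f}_k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{span} and $H^3\subset W^{1,\infty}$,
\begin{equation}\label{Y0}
\|Yf\|_0\le C\|Y\|_3\|f\|_{0,1}.
\end{equation}
For $r=0$, (1) follows by induction on $l$ from \eqref{Y0}, \eqref{prod0} and
$\partial_jYf=Y\partial_jf+[\partial_j,Y]f$. For general $r$, it follows by induction
from $\T_iYf=Y\T_if+[\T_i,Y]f$.

In (2), $[D,Y]f$ is a sum of terms $Y'D'f$. Here $Y'$ is an iterated bracket of $Y$
with factors of $D$ of total weight $j\ge1$, and $D'$ is the product of the remaining
factors. Thus $Y'$ is a vector field in $(t,x)$ with $\nm{Y'}_{m-j}\le C\nm{Y}_m$. If
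$j=1$, then $Y'$ is tangential, and \eqref{Y0} applies because $m-1\ge6$. If $j\ge2$,
then $\nm{\partial_{t,x}D'f}_{j-2}\le C\nm{f}_k$, and Lemma~\ref{prod}(1) applies
because $(m-j)+(j-2)\ge5$. This bounds the commutator. To bound $\nm{Yf}_{k-1}$,
commute the derivatives with $Y$ and use \eqref{Y0}.
\end{proof}

\subsubsection{Lie derivatives and the Helmholtz projection}

Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\R^2)$ onto
$\nabla H^1(\Omega)$. Its kernel consists of the tangent divergence-free fields. For
vector fields $W$ and $v$, put
\[
N_Wv=v\cdot\nabla W-v\dv W,\qquad
\Lie_Wv=W\cdot\nabla v-N_Wv,\qquad
\Lie_W'v=W\cdot\nabla v+\sum_jv_j\nabla W_j .
\]
The last two are the Lie derivatives of $v$ regarded as a vector density and as a
one-form. The difference $\Lie'_W-\Lie_W$ is multiplication by the symmetric matrix
with entries $\partial_iW_j+\partial_jW_i-\delta_{ij}\dv W$. Direct computation gives
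\begin{equation}\label{cartan}
\Lie'_W\nabla\varphi=\nabla(W\cdot\nabla\varphi),\qquad
\Lie_Wv=W\dv v+\nabla^\perp\det(W,v).
\end{equation}

\begin{lemma}\label{ibp}
Let $W$ be a Lipschitz tangent field.
\begin{enumerate}
\item[(1)] If $f,g\in H^1_*$, then $\int_\Omega\dv(fgW)=0$. Consequently $fW$ is
tangent, and $(\Lie_Wv,v')=-(v,\Lie'_Wv')$ for $v,v'\in H^1_*$.
\item[(2)] If $v\in H^1_*$ is tangent, then $\Pi\Lie_Wv=\Pi(W\dv v)$. If also
$\dv v\in H^1_*$, then $\Lie_Wv$ is tangent and $\dv\Lie_Wv=\dv(W\dv v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{span}, $\dv(fgW)\in L^1$. We may assume that $f$ is supported in a
chart. Let $\zeta_\delta=\prod_{j\in J}(1-\chi(x_j^*/\delta))$. Then
$\int\zeta_\delta\dv(fgW)=-\int fg\,W\cdot\nabla\zeta_\delta$. Since $W$ is Lipschitz
and tangent, $W\cdot\nabla\zeta_\delta$ is bounded uniformly in $\delta$. It tends to
zero pointwise as $\delta\to0$, and dominated convergence applies.

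(2) For $\varphi\in C^\infty(\overline\Omega)$, part (1) and \eqref{cartan} give
\[
(\Lie_Wv,\nabla\varphi)=-(v,\nabla(W\cdot\nabla\varphi))=(W\dv v,\nabla\varphi).
\]
So $\Lie_Wv-W\dv v\in\ker\Pi$. The last assertion follows from (1) with $f=\dv v$.
\end{proof}

The smallness of the angles enters only through the following classical theorem. See
\cite{Ko,Gr,Da} for the general theory, and \cite[Propositions~A.3 and~A.4]{Go} for
this form, which is also the one used in \cite{GW}.

\begin{theorem}[Shift theorem]\label{shift}
Let $l\ge1$ be an integer with $\omega_n<\pi/l$ for all $n$, and let
$f\in H^{l-1}(\Omega)$. Let $\varphi\in H^1(\Omega)$ be a variational solution of
$\Delta\varphi=f$, with either the homogeneous Dirichlet condition or the homogeneous
Neumann condition on the whole boundary. Then $\varphi\in H^{l+1}(\Omega)$ and
$\|\nabla\varphi\|_l\le C\|f\|_{l-1}$.
\end{theorem}

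\begin{lemma}\label{helm}
Let $1\le l\le\kappa$ and $r\ge0$. In each of the following inequalities, the left
side is finite whenever the right side is.
\begin{enumerate}
\item[(1)] $\|\Pi g\|_{l,r}\le C\|g\|_{l,r}$.
\item[(2)] $\|\Pi g\|_{l,r}\le C\|\dv g\|_{l-1,r}$, if $g$ is tangent and
$\|g\|_{0,r}<\infty$.
\item[(3)] $\|\Pi N_Wv\|_{l,r}\le C\|W\cdot v\|_{l,r}
+C\|\nabla W\otimes\nabla v\|_{l-1,r}$, if $W\in\A$ and $v$ are tangent and
$\|v\|_{l,r}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $r=0$. In (2), $\Pi g=\nabla\varphi$, where $\varphi$ solves the
homogeneous Neumann problem for $\Delta\varphi=\dv g$, so Theorem~\ref{shift}
applies. In (1), let $\psi\in H^1_0$ solve
$\Delta\psi=\partial_1g_2-\partial_2g_1$. Then $\nabla^\perp\psi\in\ker\Pi$, and the
curl-free field $g-\nabla^\perp\psi$ is a gradient because $\Omega$ is simply
connected. So $\Pi g=g-\nabla^\perp\psi$, and Theorem~\ref{shift} applies again.

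Next fix $i\ge1$, and write $\Lie=\Lie_{w^i}$ and $\Lie'=\Lie'_{w^i}=\Lie+S$. We claim
that, in the sense of distributions,
\begin{equation}\label{commPi}
\Lie\Pi g=\Pi\Lie g-(I-\Pi)S\Pi g\qquad(g\in H^1_*).
\end{equation}
Indeed, let $\xi\in C_c^\infty(\Omega;\R^2)$. By the case $r=0$, the fields $\Pi\xi$
and $\eta=(I-\Pi)\xi$ belong to $H^1$. In the sum
$\Lie'\xi=\Lie'\Pi\xi+\Lie\eta+S\eta$, the first term is a gradient by
\eqref{cartan}, and the second lies in $\ker\Pi$ by Lemma~\ref{ibp}(2). Hence
\[
-(\Pi g,\Lie'\xi)=-(g,\Lie'\Pi\xi)-(\Pi g,S\eta)
=(\Lie g,\Pi\xi)-(S\Pi g,(I-\Pi)\xi),
\]
which is \eqref{commPi}.

Suppose that (1) and (2) hold for $r-1$. Since $\Lie_{w^i}-\T_i$ is a smooth matrix
and $\partial_t$ commutes with $\Pi$, \eqref{commPi} gives
\[
\|\Pi g\|_{l,r}\le C\Big(\|\Pi g\|_{l,r-1}+\|\Pi\partial_tg\|_{l,r-1}
+\sum_{i=1}^d\|\Pi\Lie_{w^i}g\|_{l,r-1}\Big).
\]
This proves (1) for $r$. It also proves (2), because there $\partial_tg$ and
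$\Lie_{w^i}g$ are tangent, with divergences $\partial_t\dv g$ and $\dv(w^i\dv g)$.

For (3), let $\tau$ be the unit tangent of $\Gamma$ and $\tau'$ its derivative in arc
length. Choose a field $\mathbf k\in C^\infty(\overline\Omega)$ with
$\mathbf k\cdot\nu=\tau'\cdot\nu$ on $\Gamma$. This is possible because, in a corner
chart, the two sides prescribe different components of $\mathbf k$. On $\Gamma$ both
$v$ and $W$ are multiples of $\tau$, so $N_Wv\cdot\nu=(W\cdot v)\,\tau'\cdot\nu$. Thus
$N_Wv-(W\cdot v)\mathbf k$ is tangent. Moreover, the second derivatives of $W$ cancel
in
\[
\dv N_Wv=\sum_{i,j}\partial_iv_j\,\partial_jW_i-\dv v\,\dv W .
\]
Now apply (1) to $(W\cdot v)\mathbf k$, and (2) to $N_Wv-(W\cdot v)\mathbf k$.
\end{proof}

\subsubsection{The extended system and its linearization}

Let $\p=p+\frac12|b|^2$ be the total pressure and $\phi$ a new scalar unknown. Write
\[
z=(u,b,\p,\phi,s),\qquad v=(u,b),\qquad q=(\p,\phi),\qquad
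z_0=(u_0,b_0,p_0+\tfrac12|b_0|^2,0,s_0).
\]
We call $z$ tangent if $u$ and $b$ are. The operators $\nabla$, $\dv$ and $\Pi$ act
on each member of a pair. We regard $R$ and $Q$ as functions of $z$, and replace them
by smooth positive functions on $\R^7$ that agree with them on an open neighborhood
$\mathcal O$ of $z_0(\overline\Omega)$.

Let $Z$ be a tangent background state, with velocity $U$ and magnetic field $B$. Put
$D_t=\partial_t+U\cdot\nabla$, $R=R(Z)$ and $Q=Q(Z)$. We denote by $L(Z)z=F$, or
$Lz=F$, the linear system
\begin{equation}\label{lin}
\begin{cases}
RD_tu-B\cdot\nabla b+\nabla\p=F_1,\\
D_tb-Q^{-1}B\,(D_t\p-B\cdot D_tb)-B\cdot\nabla u+\nabla\phi=F_2,\\
Q^{-1}(D_t\p-B\cdot D_tb)+\dv u=F_3,\\
D_t\phi+\dv b=F_4,\\
D_ts=F_5 .
\end{cases}
\end{equation}
If $\phi=0$ and $z$ takes its values in $\mathcal O$, then $L(z)z=0$ is equivalent to
\eqref{MHD}. To see this, add $b$ times the third equation to the second. We split
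\[
L=P+\Lambda,\qquad \Lambda z=(\nabla q,\dv v,0),\qquad
P=A\partial_t+A_1\partial_1+A_2\partial_2 .
\]
The matrices $A,A_1,A_2$ are symmetric and depend smoothly on $Z$, and
\[
Az\cdot z=R|u|^2+|b|^2+Q^{-1}(\p-B\cdot b)^2+\phi^2+s^2
\]
is positive definite. Each entry of $P$ is a combination of $D_t$ and $B\cdot\nabla$,
so it is a tangential derivative when $Z\in\A$. Let $P'=A'\partial_t+\cdots$ be
obtained from $P$ by deleting the rows and columns of $\p$ and $\phi$. It acts on
$y=(u,b,s)$ and has the same properties as $P$.

\begin{lemma}\label{energy}
Let $Z$ be Lipschitz and tangent, and let $\|z\|_{0,1}$ be locally square integrable
in time. Then
\begin{equation}\label{en}
\frac{\mathrm d}{\mathrm dt}(Az,z)\le2(Pz,z)+C(Az,z),
\end{equation}
where $C$ depends only on the $W^{1,\infty}$ norm of $Z$ in $(t,x)$. The same holds
for $P'$ and $A'$. If $z$ is tangent and $\Lambda z\in L^2$, then $P$ may be replaced
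by $L$.
\end{lemma}

\begin{proof}
By symmetry and Lemma~\ref{ibp}(1),
\[
2(Pz,z)=\frac{\mathrm d}{\mathrm dt}(Az,z)
-\big((\partial_tA+\partial_1A_1+\partial_2A_2)z,z\big).
\]
For tangent $z$ with $\Lambda z\in L^2$, one has
$(\Lambda z,z)=(\nabla q,v)+(\dv v,q)=0$.
\end{proof}

The next identity yields both the normal estimates and the normal regularity.

\begin{lemma}\label{reduce}
Let $Z\in\A$ and $z$ be tangent, with $\|z\|_{0,1}<\infty$ and $Lz=F\in L^2$. Then
\begin{equation}\label{red}
P'y=(\Pi Nv,0)+G,
\end{equation}
where
\begin{align*}
Nv&=(N_{RU}u-N_Bb,\ N_Ub-N_Bu),\\
G&=\big((I-\Pi)(F_1,F_2)+\Pi h+(0,Q^{-1}BD_t\p),\ F_5\big),\\
h&=(R\partial_tu+RU\dv u-B\dv b,\ \partial_tb+U\dv b-BF_3).
\end{align*}
\end{lemma}

\begin{proof}
By the third equation of \eqref{lin}, the second can be written as
\[
D_tb-B\cdot\nabla u+B(\dv u-F_3)+\nabla\phi=F_2 .
\]
Apply $\Pi$ to this equation and to the first one. Lemma~\ref{ibp}(2) gives
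$\Pi(W\cdot\nabla u)=\Pi(W\dv u+N_Wu)$ for $W=RU,U,B$, and likewise for $b$. We obtain
\[
\nabla q=\Pi\big((F_1,F_2)-h-Nv\big).
\]
Substitute this for $\nabla q$ in the first two equations of \eqref{lin}, and append
the fifth.
\end{proof}

If $\|\dv v\|_{0,1}$ and $\|F\|_{0,1}$ are finite, then $h=(h_1,h_2)$ is tangent by
Lemma~\ref{ibp}(1), and
\begin{equation}\label{divh}
\begin{aligned}
\dv h_1&=RD_t\dv u-B\cdot\nabla\dv b+\nabla R\cdot\partial_tu
+\dv(RU)\dv u-\dv B\,\dv b,\\
\dv h_2&=D_t\dv b-B\cdot\nabla F_3+\dv U\,\dv b-F_3\dv B .
\end{aligned}
\end{equation}

\subsection{The a priori estimate}

\begin{theorem}\label{apriori}
Let $Z,z,F\in\A$, with $Z$ and $z$ tangent. Suppose that $L(Z)z=F$, $|Z|\le K$ and
$\nm{Z}_m\le M$ for $0\le t\le T$. Then, for these $t$,
\begin{equation}\label{est}
\nm{z(t)}_m\le C_K\Big(\nm{z(0)}_m+\int_0^t\nm{F}_m\Big)
+C_M\int_0^t\big(\nm{z}_m+\nm{F}_{m-1}\big).
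\end{equation}
Apart from $m$, $\Omega$ and the functions $R,Q$, the constant $C_K\ge1$ depends only
on $K$, and $C_M$ only on $K$ and $M$.
\end{theorem}

Throughout the proof we put $X=\nm{z}_m+\nm{F}_{m-1}$. By Lemma~\ref{prod}(2), the
coefficients of $P$ are bounded by $C_M$ in $\nm{\cdot}_m$. Lemma~\ref{energy} gives
\begin{equation}\label{en2}
\|\xi(t)\|_0\le C_K\Big(\|\xi(0)\|_0+\int_0^t\|L\xi\|_0\Big)+C_M\int_0^t\|\xi\|_0
\end{equation}
for every tangent $\xi\in\A$. The same inequality holds with $P'$ in place of $L$,
and then no tangency is required.

\subsubsection{Estimates of tangential derivatives}

Let $\TT_0=\TT_0'=\partial_t$, and for $i\ge1$ let
\[
\TT_iz=(\Lie_{w^i}u,\Lie_{w^i}b,\T_i\p,\T_i\phi,\T_is).
\]
Let $\TT_i'$ act as $\Lie'_{w^i}$ on the two vector components, and as $\T_i+\dv w^i$
on the three scalar components. By Lemma~\ref{ibp}(2) and \eqref{cartan}, $\TT_i$
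preserves tangency and $\Lambda\TT_i=\TT_i'\Lambda$. Therefore
\[
L\TT^\alpha z=(\TT')^\alpha F+\big(P\TT^\alpha-(\TT')^\alpha P\big)z .
\]
Both $\TT^\alpha$ and $(\TT')^\alpha$ differ from $\T^\alpha$ by shorter words with
smooth matrix coefficients. For $|\alpha|\le m$, Lemma~\ref{tang}(2) thus gives
$\|L\TT^\alpha z\|_0\le C\nm{F}_m+C_MX$. Apply \eqref{en2} to $\xi=\TT^\alpha z$ and
sum over $|\alpha|\le m$. This bounds $\|z(t)\|_{0,m}$ by the right side of
\eqref{est}.

\subsubsection{Estimates of normal derivatives}

Let $l\ge1$ and $2l+r\le m$. Then $l\le\kappa$, and
\begin{equation}\label{lr}
\|f\|_{l-1,r}\le\nm{f}_{m-2},\qquad
\|f\|_{l,r}\le C\|f\|_{0,r}+C\nm{\nabla f}_{m-2}.
\end{equation}
Since $\Lambda z=F-Pz$, Lemma~\ref{tang}(2) gives
\begin{equation}\label{Lam}
\nm{\nabla q}_{m-1}+\nm{\dv v}_{m-1}\le C_MX .
\end{equation}
Integrating in time, we get
$\nm{\nabla q(t)}_{m-2}\le C\nm{z(0)}_m+C_M\int_0^tX$. Together with the tangential
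estimate, this bounds $\|q(t)\|_{l,r}$ by the right side of \eqref{est}.

It remains to treat $y$, for which we estimate the right side of \eqref{red}. Since
$m-2\ge5$, both $\nm{\cdot}_{m-2}$ and $\nm{\cdot}_m$ are algebra norms, up to a
constant, by Lemma~\ref{prod}(1). We use this fact and \eqref{lr} in each of the
following bounds.
\begin{itemize}
\item Lemma~\ref{helm}(3) gives $\|\Pi Nv\|_{l,r}\le C_MX$.
\item By \eqref{divh}, \eqref{Lam} and Lemma~\ref{tang}(2),
$\nm{\dv h}_{m-2}\le C_MX$. So $\|\Pi h\|_{l,r}\le C_MX$ by Lemma~\ref{helm}(2).
\item Let $Y=Q^{-1}B_iD_t$. By \eqref{Lam} and Lemma~\ref{tang}(2), both $Y\p$ and
$\partial_jY\p=Y\partial_j\p+[\partial_j,Y]\p$ are bounded by $C_MX$ in
$\nm{\cdot}_{m-2}$. So $\|Y\p\|_{l,r}\le C_MX$.
\end{itemize}
With Lemma~\ref{helm}(1) for the term $(I-\Pi)(F_1,F_2)$, we conclude that
\[
\|P'y\|_{l,r}\le C\nm{F}_m+C_MX .
\]
Let $D=\partial_x^\beta\T^\alpha$ with $|\beta|\le l$ and $|\alpha|\le r$. By
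Lemma~\ref{tang}(2), $\|P'Dy\|_0$ satisfies the same bound. Applying \eqref{en2} for
$P'$ to $\xi=Dy$ completes the proof of Theorem~\ref{apriori}.\qed

\section{Existence for the linearized problem}

In this section a tangent state $Z\in\A$ is fixed, and constants may depend on it.

\begin{theorem}\label{exist}
Let $t_0<T$, and let $F\in\A$ vanish for $t\le t_0$. Then there is a tangent
$z\in\A$ that vanishes for $t\le t_0$ and satisfies $L(Z)z=F$ for $t\le T$.
\end{theorem}

For $\gamma\ge1$, let $E^{l,r}$ be the space of functions on $\R\times\Omega$ with
finite norm
\[
\|f\|_{E^{l,r}}=\Big(\int_\R e^{-2\gamma t}\|f(t)\|_{l,r}^2\dd t\Big)^{1/2}.
\]
The constants below do not depend on $\gamma$. Integrating \eqref{en} against
$e^{-2\gamma t}$ gives, for large $\gamma$,
\begin{equation}\label{coer}
\int_\R e^{-2\gamma t}(P\xi,\xi)\dd t\ge
\frac{3\gamma}4\int_\R e^{-2\gamma t}(A\xi,\xi)\dd t\qquad(\xi\in E^{0,1}),
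\end{equation}
and likewise for $P'$ and $A'$.

\subsection{Elliptic regularization}

\begin{prop}\label{KN}
Let $r\ge1$. For all sufficiently large $\gamma$, the following hold.
\begin{enumerate}
\item[(1)] For every $F\in E^{0,r}$ there is a tangent $z\in E^{0,r}$ with $Lz=F$.
\item[(2)] For $0\le l\le\kappa$ and every $G\in E^{l,r}$ there is $y\in E^{l,r}$ with
$P'y=G$ and $\|y\|_{E^{l,r}}\le C\gamma^{-1}\|G\|_{E^{l,r}}$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both parts together. In case (1), set $l=0$. In case (2), write $z,F,P,A$
for $y,G,P',A'$, and omit both $\Lambda$ and the tangency requirement in what follows.

\smallskip
\underline{Step 1. The regularized problem.}
Let $H=E^{l,0}$, and let $V$ be the space of tangent $z\in H$ with
$\partial_{t,x}z\in H$. We use the inner products
\[
\langle z,\xi\rangle_H=\sum_{|\beta|\le l}\int_\R e^{-2\gamma t}
(A\partial_x^\beta z,\partial_x^\beta\xi)\dd t,\qquad
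\langle z,\xi\rangle_V=\langle z,\xi\rangle_H
+\langle\partial_{t,x}z,\partial_{t,x}\xi\rangle_H .
\]
For $0<\delta\le1$, consider the bounded bilinear form on $V$
\[
a(z,\xi)=\delta\langle z,\xi\rangle_V+\langle A^{-1}Pz,\xi\rangle_H
+\int_\R e^{-2\gamma t}(\Lambda z,\xi)\dd t .
\]
The last term is skew-symmetric, since on $V$
\begin{equation}\label{skew}
(\Lambda z,\xi)=(\nabla q,v_\xi)-(v,\nabla q_\xi),
\end{equation}
where $v_\xi,q_\xi$ are the corresponding components of $\xi$. Also,
\[
A\partial_x^\beta(A^{-1}Pz)=P\partial_x^\beta z
+A\sum_j[\partial_x^\beta,A^{-1}A_j]\partial_jz ,
\]
and by \eqref{prod0} the sum is bounded in $L^2$ by $C\|z\|_l$, because
$\nabla(A^{-1}A_j)$ is bounded in $H^{\kappa-1}$. So \eqref{coer} gives, for large
$\gamma$,
\begin{equation}\label{coer2}
a(z,z)\ge\delta\|z\|_V^2+\tfrac\gamma2\|z\|_H^2 .
\end{equation}
By the Lax--Milgram lemma, there is $z=z_\delta\in V$ such that
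\begin{equation}\label{LM}
a(z,\xi)=\langle A^{-1}F,\xi\rangle_H\qquad\text{for all }\xi\in V .
\end{equation}

\underline{Step 2. Tangential smoothness.}
The operator $\TT_0$ generates the time translations. For $i\ge1$, the flow
$\varphi_\lambda$ of $w^i$ preserves $\Omega$ and each of its sides. The operator
$\TT_i$ generates the group $e^{\lambda\TT_i}$ that acts on scalars $f$ and vector
fields $g$ by
\[
f\mapsto f\circ\varphi_\lambda,\qquad
g\mapsto\det(D\varphi_\lambda)\,(D\varphi_\lambda)^{-1}\,g\circ\varphi_\lambda .
\]
This action preserves tangency and the integral $\int_\Omega g\cdot\nabla f$. Hence it
preserves $V$ and the form \eqref{skew}.

Fix a word $\alpha$ of length $k\le r$. For $\lambda\in\R^k$ near $0$, put
$\tau_\lambda=e^{\lambda_1\TT_{\alpha_1}}\cdots e^{\lambda_k\TT_{\alpha_k}}$. This
operator is composition with a diffeomorphism $\Phi_\lambda$ of
$\R\times\overline\Omega$, followed by multiplication by a smooth matrix function of
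$(\lambda,x)$. The map $\Phi_\lambda$ shifts $t$ by some $\theta(\lambda)$, and acts on
$x$ independently of $t$. Each derivative $\partial_{\lambda_j}(f\circ\Phi_\lambda)$
equals $(Yf)\circ\Phi_\lambda$, where $Y$ is $\partial_t$ or a smooth tangent field
depending smoothly on $\lambda$. By \eqref{span}, the map
$\lambda\mapsto f\circ\Phi_\lambda$ is therefore of class $C^r$ into $H$ if
$f\in E^{l,r}$, and of class $C^\infty$ into $L^\infty(\R;H^\kappa)$ if $f\in\A$.

Replace $\xi$ by $e^{2\gamma\theta(\lambda)}\tau_\lambda^{-1}\xi$ in \eqref{LM}, and
change variables by $\Phi_\lambda$. We find that $z^\lambda=\tau_\lambda z$ satisfies
\begin{equation}\label{LMl}
\delta\langle z^\lambda,\xi\rangle_{V,\lambda}
+\langle P_\lambda z^\lambda,\xi\rangle_{H,\lambda}
+\int_\R e^{-2\gamma t}(\Lambda z^\lambda,\xi)\dd t
=\langle\tau_\lambda A^{-1}F,\xi\rangle_{H,\lambda}\qquad(\xi\in V).
\end{equation}
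Here $P_\lambda=\tau_\lambda A^{-1}P\tau_\lambda^{-1}$. The transformed inner products
have the same weight $e^{-2\gamma t}$, and involve derivatives of the same orders, as
the original ones. Their coefficients are independent of $\gamma$ and smooth in
$\lambda$ with values in $L^\infty$. Each entry of $P_\lambda$, and of each of its
$\lambda$-derivatives, is a tangential derivative plus a function in $\A$. By
Lemma~\ref{tang}(1), $P_\lambda:E^{l,1}\to H$ is smooth in $\lambda$, with bounds
independent of $\gamma$.

The left side of \eqref{LMl} thus defines an operator from $V$ to its dual that is
smooth in $\lambda$ and invertible at $\lambda=0$. The right side is of class $C^r$.
It follows that $\lambda\mapsto z^\lambda\in V$ is of class $C^r$ near $0$. In
particular,
$\TT^\alpha z=\partial_{\lambda_1}\cdots\partial_{\lambda_k}z^\lambda|_{\lambda=0}$
belongs to $V$.

\smallskip
\underline{Step 3. Uniform bounds.}
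Apply $\partial_{\lambda_1}\cdots\partial_{\lambda_k}$ to \eqref{LMl} at $\lambda=0$.
The term containing $\Lambda$ has no coefficient that depends on $\lambda$, so
\[
|a(\TT^\alpha z,\xi)|\le C\delta\sum_{|\alpha'|<k}\|\TT^{\alpha'}z\|_V\|\xi\|_V
+C\big(\|z\|_{E^{l,k}}+\|F\|_{E^{l,r}}\big)\|\xi\|_H .
\]
Put $e_{-1}=0$ and
$e_k=\sum_{|\alpha|\le k}(\delta\|\TT^\alpha z\|_V^2+\gamma\|\TT^\alpha z\|_H^2)$, so
that $\gamma\|z\|_{E^{l,k}}^2\le Ce_k$. Take $\xi=\TT^\alpha z$, use \eqref{coer2},
and sum over the words of length at most $k$:
\[
e_k\le C\sqrt{e_{k-1}e_k}+C\gamma^{-1}e_k
+C\gamma^{-1/2}\|F\|_{E^{l,r}}\sqrt{e_k}.
\]
For large $\gamma$, independently of $\delta$, induction on $k$ gives
$e_r\le C\gamma^{-1}\|F\|_{E^{l,r}}^2$.

\smallskip
\underline{Step 4. Passage to the limit.}
Along a sequence $\delta\to0$ we have $\delta\|z_\delta\|_V\to0$, and $z_\delta$
converges weakly in $E^{l,r}$ to some $z$ with
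$\|z\|_{E^{l,r}}\le C\gamma^{-1}\|F\|_{E^{l,r}}$. Since $r\ge1$, $Pz_\delta$ converges
weakly to $Pz$ in $H$. Therefore
\[
\langle A^{-1}(Pz-F),\xi\rangle_H=\int_\R e^{-2\gamma t}(z,\Lambda\xi)\dd t
\qquad(\xi\in V).
\]
In case (2) the right side is absent and $V$ is dense in $H$, so $Pz=F$. In case (1),
test functions of compact support give $\Lambda z=F-Pz\in H$. Since the components
$q_\xi$ are free on the boundary, the same identity then shows that $z$ is tangent.
\end{proof}

\subsection{Normal regularity}

\begin{prop}\label{normal}
Let $1\le l\le\kappa$ and $r\ge1$, and let $\gamma$ be sufficiently large. If
$z\in E^{l-1,r+2}$ is tangent and $Lz=F\in E^{l,r+1}$, then $z\in E^{l,r}$.
\end{prop}

\begin{proof}
By Lemma~\ref{tang}(1), $\Lambda z=F-Pz\in E^{l-1,r+1}$. Hence $q\in E^{l,r+1}$ and
$\dv v\in E^{l-1,r+1}$. The same lemma, with \eqref{prod0} and \eqref{divh}, gives
$Q^{-1}BD_t\p\in E^{l,r}$, $h\in E^{0,r}$ and $\dv h\in E^{l-1,r}$. By
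Lemma~\ref{helm}, the term $G$ in \eqref{red} belongs to $E^{l,r}$. So does $\Pi v$.
Since $\Pi v=v-(I-\Pi)v$ is tangent, Lemma~\ref{helm}(3) gives
$\Pi N\Pi v\in E^{l,r}$. Thus \eqref{red} reads
\[
P'y-\mathcal Ky=\widetilde G\in E^{l,r},\qquad
\mathcal Ky:=\big(\Pi N(I-\Pi)v,0\big).
\]

The operator $\mathcal K$ is bounded on $E^{0,0}$, because $N$ is a bounded matrix. It
is bounded on $E^{l,r}$ by Lemma~\ref{helm} and \eqref{prod0}, because $(I-\Pi)v$ is
tangent for every $v$. Neither bound depends on $\gamma$. Using
Proposition~\ref{KN}(2), solve successively $P'y_0=\widetilde G$ and
$P'y_{n+1}=\mathcal Ky_n$. For large $\gamma$, the series $\tilde y=\sum y_n$ converges
in $E^{l,r}$, and $P'\tilde y-\mathcal K\tilde y=\widetilde G$. The difference
$y-\tilde y\in E^{0,1}$ satisfies $P'(y-\tilde y)=\mathcal K(y-\tilde y)$. By
\eqref{coer},
\[
\gamma\|y-\tilde y\|_{E^{0,0}}^2\le C\|y-\tilde y\|_{E^{0,0}}^2 .
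\]
Hence $y=\tilde y\in E^{l,r}$ when $\gamma$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{exist}}

The function $F$ belongs to $E^{\kappa,r}$ for all $r$ and $\gamma$. Fix $r\ge1$ and
take $\gamma$ large. Proposition~\ref{KN}(1) gives a tangent solution
$z\in E^{0,r+2\kappa}$ of $Lz=F$. Applying Proposition~\ref{normal} $\kappa$ times, we
get $z\in E^{\kappa,r}$.

By \eqref{en}, the nonnegative function $e^{-Ct}(Az,z)$ is nonincreasing on
$(-\infty,t_0]$. It is integrable there when $2\gamma\ge C$, so it vanishes. Hence
$z=0$ for $t\le t_0$. By \eqref{en} and Gronwall's inequality, the solutions obtained
for different $r$ and $\gamma$ coincide. So every $\|z\|_{\kappa,r}$ is locally square
integrable in time. As these norms include time derivatives, they are all locally
bounded. Finally, multiply $z$ by $\chi(t-T)$.\qed

\section{Approximate solutions in an initial layer}

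From now on the data satisfy the hypotheses of Theorem~\ref{main}. We write
$\E(z)=L(z)z$.

\begin{prop}\label{layer}
There is a constant $C_0>0$ such that, for each $0<\eps\le1$, there are
$a_\eps,F_\eps\in C_c^\infty(\R\times\overline\Omega)$, with $a_\eps$ tangent, which
satisfy the following.
\begin{enumerate}
\item[(1)] $F_\eps=\E(a_\eps)$ for $t\le\eps/2$, and $F_\eps=0$ for $t\ge\eps$.
\item[(2)] $\|a_\eps(0)-z_0\|_{L^\infty}\le C_0\eps$.
\item[(3)] $\nm{a_\eps}_m+\nm{F_\eps}_{m-1}+\eps\nm{F_\eps}_m\le C_0$ for
$0\le t\le\eps$.
\end{enumerate}
\end{prop}

We use the following lemma, which is proved in the Appendix.

\begin{lemma}\label{smooth}
Let $n\ge1$, $f\in H^n(\Omega)$ and $0<\eps\le1$. There is
$f^\eps\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{JB}
\|f^\eps-f\|_k\le C\eps^{n-k}\|f\|_n\quad(0\le k\le n),\qquad
\|f^\eps\|_k\le C_k\eps^{n-k}\|f\|_n\quad(k\ge n).
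\end{equation}
If $f$ is a tangent vector field, then $f^\eps$ can be chosen tangent.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{layer}]
We work with the isotropic norms $[f]_k=\sum_{j\le k}\|\partial_t^jf\|_{k-j}$, which
control $\nm{f}_k$. At a given time they involve only the Taylor coefficients of $f$ in
$t$. As in \eqref{prod0}, $[fg]_k\le C[f]_k[g]_{\max(k,2)}$. As in
Lemma~\ref{prod}(2), a bound on $[f]_m$ then gives a bound on $[\Theta(f)]_m$. So, when
$[a]_m$ and $[a']_m$ are bounded,
\begin{equation}\label{moser}
[\E(a)]_k\le C[a]_{k+1}\quad(k\le m),\qquad
[\E(a)-\E(a')]_k\le C[a-a']_{k+1}\quad(k\le m-1).
\end{equation}

\underline{Step 1. The formal solution.}
Let $z_j=(u_j,b_j,\p_j,0,s_j)$, $0\le j\le m-1$, be the time derivatives at $t=0$
computed formally from the evolution equations in \eqref{MHD}. The product rule above
gives $z_j\in H^{m-j}(\Omega)$ by induction. The fields $u_j$ are tangent by
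\eqref{cc}.

The fields $b_j$ are tangent and divergence-free. This holds for $j=0$ by \eqref{cc}.
If it holds up to some $j\le m-2$, then $\partial_tb=-\Lie_ub$ and \eqref{cartan} give
\[
b_{j+1}=-\nabla^\perp\sum_{i=0}^j\binom ji\det(u_i,b_{j-i}).
\]
Each determinant belongs to $H^2\cap H^1_0$, because both of its columns are tangent.
So the claim holds for $j+1$. Consequently every $z_j$ is tangent, and the polynomial
$a=\sum_{j<m}t^jz_j/j!$ satisfies $\partial_t^j\E(a)|_{t=0}=0$ for $j\le m-2$.

\smallskip
\underline{Step 2. Smoothing.}
Let $z_j^\eps$ be the tangent approximation of $z_j$ given by Lemma~\ref{smooth} with
$n=m-j$, and set
\[
a_\eps=\chi(|t|/2)\sum_{j<m}\frac{t^j}{j!}z_j^\eps,\qquad
F_\eps=\chi(t/\eps)\,\E(a_\eps).
\]
Then (1) is clear, and (2) follows from \eqref{JB} and $H^2\subset L^\infty$. For
$0\le t\le\eps$, $i\le j$ and $k\in\{m,m+1\}$, \eqref{JB} gives
$t^{j-i}\|z_j^\eps\|_{k-i}\le C\eps^{m-k}$. Hence $[a_\eps]_m\le C$ and
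$[a_\eps]_{m+1}\le C/\eps$ on $[0,\eps]$. We claim that
\begin{equation}\label{res}
[\E(a_\eps)]_k\le C\eps^{m-1-k}\qquad(0\le t\le\eps,\ 0\le k\le m).
\end{equation}
For $k=m$ and $k=m-1$, this follows from \eqref{moser}. For $k\le m-2$, Step~1,
\eqref{moser} and \eqref{JB} show that at $t=0$
\[
[\E(a_\eps)]_k=[\E(a_\eps)-\E(a)]_k\le C[a_\eps-a]_{k+1}\le C\eps^{m-1-k}.
\]
Since $[f(t)]_k\le[f(0)]_k+\eps\sup_{[0,\eps]}[f]_{k+1}$ for $0\le t\le\eps$,
descending induction on $k$ proves \eqref{res}. By Leibniz' rule, $F_\eps$ also
satisfies the bounds \eqref{res}. This proves (3).
\end{proof}

\section{Proof of Theorem~\ref{main}}

\underline{Step 1. An invariant set.}
Choose $0<\rho\le1$ so that the closed $\rho$-neighborhood of $z_0(\overline\Omega)$
lies in $\mathcal O$. Let $C_1$ be a constant with
$\|\partial_tf\|_{L^\infty}\le C_1\nm{f}_m$. With the constants of
Theorem~\ref{apriori} and Proposition~\ref{layer}, put $K=\|z_0\|_{L^\infty}+1$ and
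$M=8C_KC_0$. Then choose $0<T\le1$ such that
\begin{equation}\label{T}
(C_0+C_1M)T\le\rho,\qquad (2C_K+C_MT)\,C_0\,e^{C_MT}\le M/2 .
\end{equation}
Fix $0<\eps\le T$. For $\eps\le T'\le T$, let $\mathcal S(T')$ be the set of tangent
$Z\in\A$ such that
\[
Z=a_\eps\ \text{ for }t\le\eps/2,\qquad \nm{Z}_m\le M\ \text{ for }0\le t\le T'.
\]
By \eqref{T}, such a $Z$ satisfies $|Z-z_0|\le\rho$, and hence $|Z|\le K$, on $[0,T']$.

Let $Z\in\mathcal S(T')$. The function $F_\eps-L(Z)a_\eps$ belongs to $\A$ and vanishes
for $t\le\eps/2$. Apply Theorem~\ref{exist} to it, and add $a_\eps$ to the solution. We
obtain a tangent $z\in\A$ with $z=a_\eps$ for $t\le\eps/2$ and $L(Z)z=F_\eps$ on
$[0,T']$. Proposition~\ref{layer} gives $\int_0^T\nm{F_\eps}_m\le C_0$, so \eqref{est}
yields
\[
\nm{z(t)}_m\le2C_KC_0+C_M\int_0^t\big(\nm{z}_m+C_0\big).
\]
By Gronwall's inequality and \eqref{T},
\begin{equation}\label{half}
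\nm{z}_m\le M/2\quad\text{on }[0,T'].
\end{equation}
In particular, $z\in\mathcal S(T')$.

\smallskip
\underline{Step 2. A first iterate.}
Let $\sigma(t)=t-\eta(1-\chi(t/\eps))$. We take $\eta>0$ so small, depending only on
$\eps$ and $m$, that $\sigma$ is increasing and
$\nm{(f\circ\sigma)(t)}_m\le2\nm{f(\sigma(t))}_m$ for all $f$ and $t$. The map $\sigma$
is the identity for $t\le\eps/2$, and it sends $[0,T'+\eta]$ onto $[0,T']$. So if
$\mathcal S(T')$ is not empty, the function $z$ in \eqref{half} gives
$z\circ\sigma\in\mathcal S(\min(T'+\eta,T))$. Since $a_\eps\in\mathcal S(\eps)$,
finitely many such steps show that $\mathcal S(T)$ is not empty.

\smallskip
\underline{Step 3. Convergence.}
Let $Z,\tilde Z,z,\tilde z$ be tangent and Lipschitz on $[0,T]\times\overline\Omega$,
with $L(Z)z=F$ and $L(\tilde Z)\tilde z=\tilde F$. Then
$L(Z)(z-\tilde z)=F-\tilde F+(L(\tilde Z)-L(Z))\tilde z$. Lemma~\ref{energy} and
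Gronwall's inequality give
\begin{equation}\label{stab}
\|(z-\tilde z)(t)\|_0\le C\|(z-\tilde z)(0)\|_0
+C\int_0^t\big(\|F-\tilde F\|_0+\|Z-\tilde Z\|_0\big),
\end{equation}
where $C$ depends only on the $W^{1,\infty}$ norms of the four functions. On
$\mathcal S(T)$ these norms are at most $CM$.

By Steps 1 and 2, there is a sequence $z^n\in\mathcal S(T)$ with
$L(z^n)z^{n+1}=F_\eps$ on $[0,T]$. By \eqref{stab},
$\|(z^{n+1}-z^n)(t)\|_0\le C(Ct)^n/n!$. So $z^n$ converges in $C([0,T];L^2)$ to some
$z_\eps$. By the Lipschitz bound, the convergence is uniform, and the first derivatives
converge weakly-$*$ in $L^\infty$. Hence $z_\eps$ is tangent, and on $[0,T]$
\[
\E(z_\eps)=F_\eps,\qquad z_\eps(0)=a_\eps(0),\qquad |z_\eps-z_0|\le\rho,\qquad
\nm{z_\eps}_m\le M\ \text{ a.e.},
\]
where the last bound follows from weak lower semicontinuity.

Now let $\eps\to0$, recalling that $T$ and $M$ do not depend on $\eps$. We have
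$a_\eps(0)\to z_0$ uniformly and $\int_0^T\|F_\eps\|_0\le C_0\eps$. By \eqref{stab} and
Gronwall's inequality, $z_\eps$ is Cauchy in $C([0,T];L^2)$. As before, its limit $z$ is
tangent and satisfies
\[
\E(z)=0,\qquad z(0)=z_0,\qquad |z-z_0|\le\rho,\qquad \nm{z}_m\le M\ \text{ a.e.}
\]

\underline{Step 4. Removal of the extra unknown.}
Since $m\ge7$, both $z$ and $\partial_tz$ belong to $L^\infty(0,T;H^3)$. Adding $b$
times the third equation of $\E(z)=0$ to the second gives
\[
\partial_tb+\Lie_ub+\nabla\phi=0 .
\]
By Lemma~\ref{ibp}(2), $\nabla\phi$ is therefore tangent. Put $g=\dv b$. The divergence
of the last equation, and the fourth equation of $\E(z)=0$, read
\[
\partial_tg+\dv(gu)+\Delta\phi=0,\qquad \partial_t\phi+u\cdot\nabla\phi+g=0 .
\]
Multiply the first by $g$, and the gradient of the second by $\nabla\phi$, and
integrate. The sum $(\Delta\phi,g)+(\nabla g,\nabla\phi)$ vanishes, and $u$ is tangent.
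Hence
\[
\frac{\mathrm d}{\mathrm dt}\big(\|g\|_0^2+\|\nabla\phi\|_0^2\big)
\le C\|\nabla u\|_{L^\infty}\big(\|g\|_0^2+\|\nabla\phi\|_0^2\big).
\]
Both $g$ and $\phi$ vanish initially, so $g=0$ and $\nabla\phi=0$. Then
$\partial_t\phi=0$, and so $\phi=0$.

Since $z$ takes its values in $\mathcal O$, the functions $u$, $b$,
$p=\p-\frac12|b|^2$ and $s$ solve \eqref{MHD}--\eqref{ibc}. By Lemma~\ref{prod}(1),
$\nm{(u,b,p,s)}_m$ is essentially bounded on $(0,T)$. This is the regularity stated in
Theorem~\ref{main}.

\smallskip
\underline{Step 5. Uniqueness.}
Any other Lipschitz solution defines a tangent function $\tilde z$ with
$\tilde\phi=0$ and $\tilde z(0)=z_0$. As long as $\tilde z$ takes its values in
$\mathcal O$, it satisfies $\E(\tilde z)=0$, and so it equals $z$ by \eqref{stab} and
Gronwall's inequality. The values of $z$ stay in a compact subset of $\mathcal O$. By
continuity, $\tilde z=z$ on all of $[0,T]$.\qed

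\appendix
\section{Appendix: Proof of Lemma~\ref{smooth}}

It suffices to smooth each piece $\chi_\mu f$ in its chart, and to multiply the result
by a fixed cut-off, supported in the chart and equal to $1$ on the support of
$\chi_\mu$. For a vector field we use its components in the chart. By
Notation~\ref{nota}(3), tangency requires each component to vanish on at most one side.
We drop the asterisks. We may thus assume that $f$ is a scalar function with
$\|f\|_n\le1$ on the plane, a half-plane or a quadrant, and that the only condition to
be preserved, if any, is $f(0,x_2)=0$.

Extend $f$ boundedly to $H^n(\R^2)$, and let $g$ be obtained by multiplying its Fourier
transform by $\chi(\eps|\xi|)$. By Plancherel's theorem, $g$ satisfies \eqref{JB}. If
there is no condition to preserve, take $f^\eps=g$. Otherwise the domain is
$\R^+\times I$ with $I=\R$ or $I=\R^+$, and we take
\[
f^\eps(x)=g(x)-\chi(x_1/\eps)\,g(0,x_2),
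\]
which vanishes at $x_1=0$. Apply the inequality
$\|\psi(0,\cdot)\|_{L^2(I)}^2\le2\|\psi\|_0\|\partial_1\psi\|_0$ to
$\psi=\partial_2^j(g-f)$ if $j<n$, and to $\psi=\partial_2^jg$ if $j\ge n$. Since
$\partial_2^jf(0,\cdot)=0$ for $j<n$, both cases give
\[
\|\partial_2^jg(0,\cdot)\|_{L^2(I)}\le C_j\,\eps^{n-j-1/2}.
\]
The $i$-th derivative of $\chi(x_1/\eps)$ has norm $C_i\eps^{1/2-i}$ in $L^2(\R^+)$.
Hence $\|f^\eps-g\|_k\le C_k\eps^{n-k}$ for every $k\ge0$, and $f^\eps$ satisfies
\eqref{JB}.\qed

\end{document}
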